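\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Repeated Coordination with Correlated Private Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a repeated investment game in which $n$ players observe each other's
actions and receive private signals about a fixed state. Basu, Chatterjee,
Hoshino and Tamuz showed that two players with conditionally independent
signals can coordinate efficiently, and asked whether common learning is
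enough. We show that the answer depends on the cost $c$ of investing, and not
on patience. If $c<1/n$ and public randomization is available, then individual
learning is enough, however the signals are correlated across players and over
time. If $c>1/n$, there are signals that yield common learning, and yet for
every discount factor and in every equilibrium the players invest together at
most once. When signals are i.i.d.\ over time and never conclusive, efficiency
is attainable at every cost if the signal space is finite, and can fail despite
common learning if it is countable.
\end{abstract}

\section{Introduction}

We consider $n$ players who repeatedly decide whether to invest in a joint
project. Investing costs $c\in(0,1)$. It returns $1$ if everyone invests and a
fixed, unknown state is high, and returns nothing otherwise. The players see
past actions but not payoffs, and each receives a private signal in every
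period.

\citet{bcht} introduced this game for two players whose signals are finite and,
given the state, i.i.d.\ across players and over time. They proved that for
every discount factor some equilibrium is \emph{action efficient}: almost
surely, the players eventually invest forever in the high state and stop
investing in the low state. They also proved that patient players can obtain
nearly efficient payoffs. Their argument relies on independence, which makes
the sight of an investing partner good news. They close by asking whether their
results hold for all signals under which the players always commonly learn the
state, in the sense of \citet{cems}.

We show that the answer is no in general, and we locate the cost at which it
changes.
\begin{enumerate}
\item For finite signals that are i.i.d.\ over time, with no conclusive signal
profile, both results hold for any number of players, any cost and any
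correlation across players (Theorem~\ref{thm:finite}).
\item If $c<1/n$, both results hold for \emph{every} signal process under which
each player learns the state. Common learning is not needed
(Theorem~\ref{thm:low}). Public randomization is used here only to raise the
probability of eventual coordination from nearly one to one.
\item If $c>1/n$, both results can fail. There are signals with common learning
under which the players invest together at most once, whatever the discount
factor and the equilibrium. Action efficiency can fail for every discount
factor even if common learning holds under every strategy profile
(Theorem~\ref{thm:high}).
\item Finiteness cannot be dropped from the first result, even if common
learning is assumed (Theorem~\ref{thm:countable}).
\end{enumerate}
The single value $c=1/n$ is left open for general signal processes.

The positive results use the cool-off phases of \citet{bcht}, with a different
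argument for incentives. We give each player a stopping time and require him to
invest until it arrives. Before then, he must be confident that the state is
high and that nobody else's stopping time has arrived. He is then willing to
invest whatever the others do after their stopping times, so actions need not
be good news. For $c<1/n$, a counting argument produces such stopping times
that are very unlikely ever to arrive in the high state.

The main negative result combines two effects. First, a short contagion of
doubt in every period can prevent investment even by patient players, provided
that good news arrives slowly. Second, this contagion can be hidden from
players who look only at their signals, and exposed once they have seen a
particular player invest.

Section~\ref{sec:model} presents the model and Section~\ref{sec:analysis} the
results. Section~\ref{sec:discussion} discusses the assumptions, and
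Section~\ref{sec:conclusion} concludes. Proofs not given in the text are in the
Appendix.

\subsection*{Related literature}

Apart from \citet{bcht}, which is the closest paper, three lines of work are
relevant.

The first concerns \emph{common learning}. \citet{cems} show that individual
learning implies common learning for finite i.i.d.\ signals, but not for
countable ones; see also \citet{cems2} and \citet{cripps}. \citet{fii} find the
speed of common learning and apply it to one-shot coordination games. Our
Lemma~\ref{lem:finite} builds on the contraction of empirical frequencies used
by \citet{cems} and \citet{fii}. It runs one test for each group of players,
much as \citet{rtz} run one for each shared region of a network.
\citet{ss} show that exogenous, randomly delayed messages can destroy common
learning. In Theorem~\ref{thm:high} the destructive message is an equilibrium
action.

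The second concerns \emph{robustness to incomplete information}. In one-shot
games the threshold $1/n$ comes from the critical path theorem of \citet{km};
see also \citet{ot}. Lemma~\ref{lem:low} adapts that argument to information
that arrives over time. Our counterexamples use the $n$-player version of the
electronic mail game of \citet{rubinstein}, also found in \citet{km}.
\citet{ct} study robustness in repeated games when payoff shocks are
independent over time. Here the state and the private information persist.

The third concerns \emph{folk theorems with private learning}, such as that of
\citet{sy}. These use ex-post equilibria, which, as \citet{bcht} observe,
support no investment in this game.

\section{Model}\label{sec:model}

There are $n\ge2$ players and a state $\theta\in\{H,L\}$, which is $H$ with
probability $p_0\in(0,1)$. We also write $H$ and $L$ for the corresponding
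events, and $\bP_\theta$ for probability conditional on the state. At each date
$t=1,2,\dots$ every player chooses $I$ (invest) or $N$. Action $N$ pays $0$,
and action $I$ pays
\[
\one\{\theta=H\text{ and all players invest}\}-c .
\]
Actions are observed and payoffs are not.

\paragraph{Private Signals.}
Before acting at date $t$, player $i$ observes a signal $x_{it}$ from a
countable set $X_{it}$. An \emph{information structure} is any joint law of
$\theta$ and all the signals. It is \emph{finite} if every $X_{it}$ is finite.
It is \emph{i.i.d.} if, given $\theta$, the profiles $x_t=(x_{1t},\dots,x_{nt})$
are independent draws from one distribution $f_\theta$. This allows correlation
across players. Let $\cF_{it}$ be generated by $x_{i1},\dots,x_{it}$, and let
\[
e_{it}=\bE\bigl[\min\{\bP(H\mid\cF_{it}),\bP(L\mid\cF_{it})\}\bigr].
\]
The players \emph{learn individually} if $e_{it}\to0$ for every $i$.

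Let $B^q_t(F)$ be the event that every player assigns probability at least $q$
to $F$ given his signals through date $t$, and let
$C^q_t(F)=\bigcap_{k\ge1}[B^q_t]^k(F)$. The players \emph{commonly learn} the
state if $\bP_\theta(C^q_t(\theta))\to1$ for both states and all $q<1$. They
\emph{always commonly learn} it if this holds under every strategy profile,
with beliefs conditioned on past actions as well. Each of these three notions
implies the one before it. We use the following observation of \citet{ms}: if
on an event $E$ every player assigns probability at least $q$ to $E\cap F$,
then $E\subseteq C^q_t(F)$.

\paragraph{Histories and Strategies.}
The public history lists past actions. The private history $h_{it}$ adds player
$i$'s signals through date $t$, and a strategy maps private histories to
probabilities of investing. When \emph{public randomization} is allowed, the
players may observe a finite lottery after any public history. Its
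probabilities are part of the equilibrium, and its outcome joins the public
history. We do not allow it unless we say so, except that all our negative
results hold with or without it.

\paragraph{Payoffs and equilibria.}
Players maximize the expectation of $(1-\delta)\sum_t\delta^{t-1}u_{it}$, where
$u_{it}$ is the stage payoff and $\delta\in(0,1)$. Equilibrium means Nash
equilibrium. The equilibria behind our positive results are sequential whenever
the information structure is finite.

Let $\Gamma_t=(1-c)\sum_{v>t}\delta^{v-t}\one\{H,\text{ all invest at }v\}$. A
player can always switch to $N$ forever. Hence, if he invests with positive
probability at an on-path history $h_{it}$, then
\begin{equation}\label{eq:ir}
\bP(H,\text{ all others invest at }t\mid h_{it})
+\bE[\Gamma_t\mid h_{it},\ i\text{ invests at }t]\ \ge\ c .
\end{equation}
Since $\Gamma_t\le\one_H\,\delta(1-c)/(1-\delta)$, this implies
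\begin{equation}\label{eq:floor}
\bP(H\mid h_{it})\ge(1-\delta)c .
\end{equation}

\section{Equilibrium Analysis}\label{sec:analysis}

Play is \emph{eventually correct} if from some date on everyone invests when
$\theta=H$, and from some date on nobody invests when $\theta=L$. An
equilibrium is \emph{action efficient} if play is almost surely eventually
correct. It is \emph{$\Delta$-payoff efficient} if every player expects at
least $1-c-\Delta$ conditional on $H$, and at least $-\Delta$ conditional on
$L$.

\subsection*{One-period Example}

The following signals show where the number $1/n$ comes from. A \emph{ladder}
has parameters $r>1$, $\eps\in(0,1)$ and $M\ge n$. A \emph{rung}
$\ell\in\{0,\dots,M\}$ is drawn from $g_\theta$, where
\[
g_H(\ell)\propto r^\ell,\qquad g_L(\ell)=(1-\eps)g_H(\ell)+\eps\one\{\ell=0\}.
\]
Player $i$ observes the unique $z_i\in\{\ell,\dots,\ell+n-1\}$ that is
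congruent to $i$ modulo $n$. Put
\[
b=g_H(\{0,\dots,n-1\}),\qquad
\beta(r)=\bigl(1+r^{-1}+\dots+r^{-(n-1)}\bigr)^{-1}.
\]
Then $b\to0$ as $M\to\infty$, and $\beta(r)\downarrow1/n$ as $r\downarrow1$. A
signal $z_i<n$ is consistent with $\ell=0$, so it multiplies the odds of $H$ by
at most $b/\eps$. A player with $z_i\ge n$ assigns probability at most
$\beta(r)$, given $H$, to holding the lowest signal.

\begin{lemma}[Contagion]\label{lem:contagion}
Fix an equilibrium and a date $t$. Let $\mathcal G$ be everything that any
player has observed before acting at $t$, apart from the signals of a ladder
drawn at $t$. Let $B\in\mathcal G$ be an event whose occurrence all players
observe. Suppose that on $B$ the rung has law $g_\theta$ given $\theta$ and
$\mathcal G$, and the odds of $H$ given $\mathcal G$ are at most $\bar\lambda$.
Suppose also that on $B$ a player invests only if he assigns probability at
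least $p$ to the event that $\theta=H$ and all others invest. If
$p>\max\{\beta(r),\bar\lambda b/\eps\}$, then on $B$ almost surely nobody
invests at $t$.
\end{lemma}

\begin{proof}
Otherwise, let $z$ be the lowest ladder signal with which some player invests
with positive probability on $B$, and consider a history at which he does so.
If $z<n$, his odds of $H$ are at most $\bar\lambda b/\eps<p$. If $z\ge n$, the
others all invest only if $\ell=z$, which given $H$ has probability at most
$\beta(r)<p$. Both cases contradict the hypothesis.
\end{proof}

In the one-shot game $p=c$. So if $c>1/n$, a long enough ladder prevents all
investment, however favorable the prior. In the repeated game, \eqref{eq:ir}
lowers $p$ by the value of future coordination.

\subsection{Cool-off Strategies}

Play will alternate between cool-off phases and investment phases. A \emph{stop
history} is either the empty history or a public history whose last period ends
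an investment phase.

With correlated signals, a stop history can reveal a great deal. We record this
by a \emph{weight vector} $w=(w_1,\dots,w_n)$, where $w_i$ maps player $i$'s
first $s$ signals to $[0,1]$. Let $\cW_s$ be the set of these vectors, with the
product topology. The set $\cW_0$ contains only the constant $1$. A profile
$\sigma$ and a public history $h$ of length $s$ determine
$w^\sigma(h)\in\cW_s$, whose $i$th entry is the product of the probabilities
that $\sigma_i$ assigns to $i$'s actions in $h$. We write
$w_{-i}=\prod_{j\ne i}w_j$ and $\bar w=\prod_jw_j$, and treat these as random
variables. On seeing $h$, player $i$ reweights his beliefs by $w_{-i}$.

\begin{definition}
Let $T>s$. A \emph{plan} for $(s,T)$ consists of a closed set
$W\subseteq\cW_s$ and, for each player, a stopping time
$\tau_i\in\{T,T+1,\dots,\infty\}$ of $(\cF_{it})_t$. It is \emph{$q$-evident}
if for all $w\in W$, all $i$ and all $t\ge T$,
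\begin{equation}\label{eq:evident}
\bE\bigl[w_{-i}\one\{H,\ \tau_j>t\ \forall j\ne i\}\mid\cF_{it}\bigr]
\ \ge\ q\,\bE[w_{-i}\mid\cF_{it}]\qquad\text{on }\{\tau_i>t\}.
\end{equation}
Its \emph{error} is $\sup_{w\in W}\bE[\bar w\one\{H,\ \min_j\tau_j<\infty\}]$.
A \emph{$q$-menu} for $(s,T)$ is a finite family of $q$-evident plans whose
sets $W$ cover $\cW_s$. Its error is the largest error of its plans.
\end{definition}

\begin{definition}
A \emph{cool-off scheme} assigns to each stop history $h$, of length $|h|$, a
restart date $T(h)>|h|$ and a $q$-menu for $(|h|,T(h))$. We allow
$T(h)=\infty$, with no menu. After $h$ a public lottery selects a plan from the
menu; no lottery is needed if there is only one. The dates strictly between
$|h|$ and $T(h)$ form a \emph{cool-off phase}. An \emph{investment phase}
starts at $T(h)$ and ends at the first date at which someone plays $N$. If
anyone invests during a cool-off phase, play enters a permanent
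\emph{breakdown}.

A \emph{cool-off strategy} plays $N$ in cool-off phases and in breakdown, and
plays $I$ at every date $t<\tau_i$ of an investment phase. It is unrestricted
at dates $t\ge\tau_i$ of an investment phase.
\end{definition}

The next two lemmas supply menus with small error.

\begin{lemma}[Low Thresholds]\label{lem:low}
Suppose that the players learn individually, and let $q<1/n$. For every $s$ and
$\eps>0$, and all large $T$, there is a $q$-menu for $(s,T)$ with error at most
$\eps$. For $s=0$ it consists of one plan.
\end{lemma}

\begin{lemma}[Finite Signals]\label{lem:finite}
Suppose that the information structure is finite and i.i.d., that $f_H$ and
$f_L$ have the same support, and that each player's marginal distribution
differs between the states. There are $C,\kappa>0$ such that for every $q<1$,
every $s$ and all large $T$, there is a $q$-menu for $(s,T)$ with one plan and
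error at most $Ce^{-\kappa(T-s)}$.
\end{lemma}

\subsection{Cool-off Equilibria as Fixed Points}

The right plan depends on what the stop history reveals. This depends on
earlier behavior, which in turn depends on the plan. We resolve the circularity
by solving for the strategies and the lotteries together.

\begin{proposition}\label{prop:fixed}
Let $q>c$, and consider a cool-off scheme in which
\begin{equation}\label{eq:long}
\delta^{T(h)-|h|}<(1-\delta)(q-c)\quad\text{for every nonempty stop history }h.
\end{equation}
There is an equilibrium in cool-off strategies such that, for every stop
history $h$ with $T(h)<\infty$,
\[
\bP(H,\ h\text{ occurs, and the next investment phase ends})
\]
is at most the error of the menu at $h$. The equilibrium is sequential if the
information structure is finite.
\end{proposition}

\begin{proposition}\label{prop:efficient}
Suppose that the players learn individually. Let $q>c$, and fix a $q$-evident
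plan for $(0,T)$ with $W=\cW_0$ and error $\eps$. For every $\delta$ there is
an equilibrium in which play is eventually correct with probability at least
$1-\eps$, and in which each player $i$ expects at least
\begin{equation}\label{eq:payoffs}
1-c-(1-\delta)T-\frac{\eps}{p_0}\ \text{ in state }H,
\qquad -\frac{e_{iT}}{1-p_0}\ \text{ in state }L .
\end{equation}
Suppose in addition that for every $s$ there are $q$-menus for $(s,T')$ whose
errors vanish as $T'\to\infty$. Then the equilibrium can be taken to be action
efficient, using public randomization only if some menu has more than one plan.
\end{proposition}

\begin{proof}
Use the given plan at the empty history. For the first claim, set $T(h)=\infty$
at all other stop histories. For the second, define the scheme recursively. The
number $N_s$ of stop histories of length $s\ge1$ is finite, and is determined
by the scheme at shorter histories. At each of them choose a restart date that
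satisfies \eqref{eq:long}, and a menu with error at most $2^{-s}/N_s$. In both
cases take the equilibrium of Proposition~\ref{prop:fixed}.

Each player's belief in $H$ is a martingale, and his own signals identify the
state. So in state $L$ it tends to zero almost surely, and by \eqref{eq:floor}
he eventually stops investing. The probability that $\theta=H$ and the first
investment phase ends is at most $\eps$. In the second scheme the errors are
summable, so in state $H$ almost surely only finitely many investment phases
end. Every restart date is finite, so the last phase lasts forever.

If $\theta=H$ and the first phase never ends, each player gets
$\delta^{T-1}(1-c)$. Otherwise he gets at least $-c$. This gives the first
bound in \eqref{eq:payoffs}. For the second, let $U\in[-1,1]$ be player $i$'s
realized payoff, and let $A=\{\bP(H\mid\cF_{iT})<1/2\}$. Nobody invests before
$T$, and $i$ could play $N$ forever on $A$, so $\bE[U\one_A]\ge0$. Therefore
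\[
\bE[U\one_L]\ge-\bP(H\cap A)-\bP(L\setminus A)=-e_{iT}.\qedhere
\]
\end{proof}

\subsection{Efficiency}

Our first theorem contains the setting of \citet{bcht} as the case of two
players with conditionally independent signals.

\begin{theorem}[Finite Signals]\label{thm:finite}
Suppose that the information structure is finite and i.i.d., that $f_H$ and
$f_L$ have the same support, and that each player's marginal distribution
differs between the states. For every $c\in(0,1)$ there is a constant $K$ such
that, for every $\delta$, some sequential equilibrium is action efficient and
$\Delta$-payoff efficient with
\[
\Delta=K(1-\delta)\log\frac{2}{1-\delta}.
\]
No public randomization is needed.
\end{theorem}

\begin{proof}
Fix $q\in(c,1)$, and apply Proposition~\ref{prop:efficient} with the plans of
Lemma~\ref{lem:finite}. The error of the first plan decays exponentially in
$T$, and so does $e_{iT}$, by Hoeffding's inequality. In \eqref{eq:payoffs},
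take $T$ to be a large multiple of $\log(2/(1-\delta))$, rounded up.
\end{proof}

\begin{theorem}[Low Cost]\label{thm:low}
Let $c<1/n$, and take any information structure under which the players learn
individually. For every $\Delta>0$ there is $\bar\delta<1$ with the following
property. For every $\delta$ there is an equilibrium in which play is
eventually correct with probability at least $1-\Delta$, and which is
$\Delta$-payoff efficient if $\delta\ge\bar\delta$. With public randomization,
this equilibrium can be taken to be action efficient.
\end{theorem}

\begin{proof}
Fix $q\in(c,1/n)$. By Lemma~\ref{lem:low} we can choose $T$ and a plan for
$(0,T)$ with error $\eps\le p_0\Delta/2$, and with $e_{iT}\le(1-p_0)\Delta$ for
all $i$. Choose $\bar\delta$ with $(1-\bar\delta)T\le\Delta/2$, and apply
Proposition~\ref{prop:efficient}.
\end{proof}

\subsection{Inefficiency}

Throughout this subsection $p_0=1/2$. Actions and lottery outcomes are
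independent of the state given the signals. So a bound on the odds of $H$ that
holds for every joint signal history consistent with what a player knows also
bounds his own odds, under any strategy profile.

\begin{theorem}[High Cost]\label{thm:high}
Let $c>1/n$.
\begin{enumerate}
\item[(a)] There is a finite information structure under which the players
commonly learn the state and, for every $\delta$ and in every equilibrium,
almost surely all players invest together in at most one period. In particular,
no equilibrium pays more than $(1-\delta)(1-c)$ in state $H$.
\item[(b)] There is a finite information structure under which the players
always commonly learn the state and, for every $\delta$, no equilibrium is
action efficient.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $r>1$ and $\gamma>0$ such that $p=c-\gamma>\beta(r)$. Note that $p>1/n$.
The structure for (a) has three parts.

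\emph{News.} At each date there is a public signal $y_t\in\{0,1\}$. These are
independent given the state, with $\bP_H(y_t=1)=\eta_t=1/(t+1)$ and
$\bP_L(y_t=1)=\eta_t/2$. Let $\lambda_t\le2^t$ be the odds of $H$ given
$y^t=(y_1,\dots,y_t)$. Since $\sum\eta_t=\infty$, the ratio
$\sum_{s\le t}y_s/\sum_{s\le t}\eta_s$ tends almost surely to $1$ in state $H$
and to $1/2$ in state $L$. Hence $\lambda_t\to\infty$ almost surely in $H$, and
$\lambda_t\to0$ almost surely in $L$. Also, $\lambda_t\to0$ along any sequence
of news that is eventually zero.

\emph{Doubt.} A variable $R\in\{0,1,\dots,\infty\}$ is independent of the news
given the state. In both states $R=t$ has probability $\rho_t=4^{-t}/(2n)$, for
$1\le t<\infty$. The value $\infty$ has probability $0$ in $H$ and $1/2$ in
$L$. The remaining probability is on $R=0$. At date $t$, player $n$ observes
$\min\{R,t+1\}$. We say that he \emph{doubts} at $t$ if $R>t$.

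\emph{Ladders.} The ladder of date $t$ has parameters $r$,
$\eps_t=2^{-t}\rho_t$, and $M_t$ so large that $b_t\le\eps_t/(6n2^t)$. Given
the state, the news and $R$, the rungs are independent. We set $\ell_t=0$ if
$R=t$, and otherwise draw $\ell_t$ from $g_{\theta,t}$. Each player observes
his ladder signal $z_{it}$ at date $t$, and $\ell_t$ is announced at date
$t+1$.

The ladders together multiply the odds of $H$ by at most
$\prod_t(1-\eps_t)^{-1}\le2$. Information about $R$ multiplies them by at most
$3$, and the event $R>t$ multiplies them by $2\sum_{u>t}\rho_u$. Thus, given
all signals through date $t$, with or without the ladder of date $t$,
\begin{equation}\label{eq:odds}
\text{the odds of $H$ are at most $6\lambda_t$, and at most $2^{-t}/n$ if $R>t$.}
\end{equation}
Fix $\delta$ and an equilibrium. Call an on-path public history before date $t$
\emph{cleared} if, conditional on it, $R<t$ almost surely. On-path
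continuations of a cleared history are cleared.

\paragraph{Step 1: nobody invests after a cleared history.}
Fix a cleared history before date $t$, and fix $y^t$. For $u\ge t$, let $Z_u$
be the event that these occur and that $y_{t+1}=\dots=y_u=0$. Let $\gamma_u$ be
the supremum on $Z_u$ of the expectation of $\Gamma_u$, given all signals and
the public history through date $u$.

Suppose that $\gamma_u\le\gamma$. By \eqref{eq:ir}, on $Z_u$ a player invests
at $u$ only if he assigns probability at least $p$ to the event that $\theta=H$
and all others invest. On $Z_u$ we have $R\ne u$, so Lemma~\ref{lem:contagion}
applies with $\bar\lambda=6\cdot2^u$, for which
$\bar\lambda b_u/\eps_u\le1/n<p$. Hence nobody invests at $u$ on $Z_u$. If
$u>t$, then splitting on the value of $y_u$ gives
\[
\gamma_{u-1}\le\delta\gamma+\frac{\eta_u}{1-\delta}.
\]

Choose $t_0$ with $\eta_{t_0}\le\gamma(1-\delta)^2$, and suppose first that
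$t\ge t_0$. Then $\gamma_u\le\gamma$ implies $\gamma_{u-1}\le\gamma$. By
\eqref{eq:odds}, $\gamma_u\le6\lambda_u/(1-\delta)$, which tends to zero along
this sequence of news. So $\gamma_t\le\gamma$, and nobody invests at $t$. For
$t<t_0$ we use backward induction: if nobody invests after cleared histories at
later dates, then $\gamma_t=0$, and again nobody invests at $t$.

\paragraph{Step 2: player $n$ does not invest while he doubts.}
For large $t$ this follows from \eqref{eq:floor} and \eqref{eq:odds}. Suppose
that it holds at all dates after $t$. Then an investment by player $n$ at any
such date clears the history. By Step 1 the players invest together at most
once after $t$, so $\Gamma_t\le\one_H$. If player $n$ doubts at $t$, the left
side of \eqref{eq:ir} is therefore at most $2\cdot2^{-t}/n<c$, and he does not
invest. This completes the backward induction.

It follows that the first investment by player $n$ clears the history, and that
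nobody invests afterwards.

\paragraph{Step 3: common learning.}
The event $\{6\lambda_t\le1-q\}$ is public, and on it everyone assigns
probability at least $q$ to $L$. So $L$ is commonly learned.

For state $H$, define the publicly known quantities
\[
\pi_t=\prod_{s<t}g_{H,s}(\ell_s),\qquad
\Lambda_t=\prod_{s<t:\ \ell_s=0}\frac1{g_{H,s}(0)},\qquad
\chi_t=2\Lambda_t\bigl(\lambda_t^{-1}+2^{-t}\bigr).
\]
Given any $\theta$ and $R$, the announced rungs have probability at most
$\Lambda_t\pi_t$. Given $H$ and any value of $R$ consistent with them, they
have probability at least $\pi_t$, with equality if $R=0$ or $R\ge t$. Let
\[
D_t=\{R\le t\}\cap\bigl(\{\ell_t\ne0\}\cup\{R=t\}\bigr).
\]
We claim that on $D_t$ every player's odds against $H\cap D_t$, given his
signals, are at most $\chi_t$. Fix his signals, and measure the probabilities
of events jointly with these signals in units of $\frac12\bP_H(y^t)\pi_t$.
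\begin{itemize}
\item Let $i<n$ and $z_{it}\ge n$, so that $\ell_t\ne0$. Let $g$ be the
probability of this signal under $g_{H,t}$. The event $H\cap\{R=0\}$ lies in
$D_t$ and has mass at least $g/2$. The event $L$ has mass at most
$g\Lambda_t/\lambda_t$. The event $H\setminus D_t$ requires $R>t$, and has mass
at most $2^{-t}g$.
\item Let $i<n$ and $z_{it}<n$. The event $H\cap\{R=t\}$ lies in $D_t$ and has
mass $\rho_t$. The event $L\cap\{R=t\}$ has mass at most
$\rho_t\Lambda_t/\lambda_t$. Each $g_{\theta,t}$ gives this signal probability
at most $\eps_t+b_t\le2^{1-t}\rho_t$, so $\{R\ne t\}$ has mass at most
$2^{1-t}\rho_t\Lambda_t(1+\lambda_t^{-1})$.
\item Player $n$ sees whether $\ell_t=0$, so on $D_t$ he knows both $D_t$ and
$R$. Neither this value of $R$ nor, given $R$, his signal $z_{nt}$ is more
likely in $L$ than in $H$. So his odds of $L$ are at most
$\Lambda_t/\lambda_t$.
\end{itemize}
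In each case the claim follows. Hence on $E_t=D_t\cap\{\chi_t\le1-q\}$ everyone
assigns probability at least $q$ to $H\cap E_t$, and so
$E_t\subseteq C^q_t(H)$. In state $H$, almost surely $R<\infty$ and
$\lambda_t\to\infty$. By the Borel--Cantelli lemma only finitely many rungs are
zero, so $\Lambda_t$ is eventually constant. Thus $E_t$ holds for all large
$t$, which proves (a).

\paragraph{Step 4: part (b).}
Keep the news and remove $R$. Divide the dates into consecutive finite
intervals $J_1,J_2,\dots$. Make $J_k$ so long that $\lambda_u\le1/k$ at its
last date $u$ whenever all news in $J_k$ after its first date is zero. At the
start of $J_k$, an independent public coin declares it \emph{active} with
probability $1/k$. Ladders are drawn only in active intervals, and each rung is
announced one date later.

At a date in an inactive interval, all signals so far are public. Under any
strategy profile the players then share the posterior given these signals,
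which converges to the truth. The probability that $t$ lies in an inactive
interval tends to one, so the players always commonly learn the state.

Now fix $\delta$ and an equilibrium, and let $J_k$ be active, with first date
$t$ and last date $u$. Define $Z_v$ and $\gamma_v$ for $t\le v\le u$ as in
Step 1, starting from any on-path history. For large $k$ we have $t\ge t_0$ and
$\gamma_u\le6/(k(1-\delta))\le\gamma$. The induction of Step 1 then shows that
nobody invests at $t$. Almost surely infinitely many intervals are active, so
the equilibrium is not action efficient.
\end{proof}

These signals are not stationary. The next theorem shows that common learning
is also insufficient in the i.i.d.\ setting of \citet{cems}.

\begin{theorem}[Countable Signals]\label{thm:countable}
There is an i.i.d.\ information structure, with countably many signals and with
$f_H$ and $f_L$ having the same support, under which the players always
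commonly learn the state, but no equilibrium is action efficient when
$\delta<(nc-1)/(n-1)$.
\end{theorem}

\begin{proof}
Let $\nu_k\propto2^{-k^2}$ be a distribution on \emph{scales} $k\ge2$, and let
$m_k=(k+1)^2/\nu_{k+1}$. Put $B_1=1$. Recursively, let ladder $k$ have
$r_k=1+1/k$, $\eps=1/2$, and $M_k$ so large that $b_k\le e^{-m_kB_{k-1}}/k$.
Then choose $B_k\ge4m_kB_{k-1}$ so large that $|\log(g_H/g_L)|\le B_k$ on this
ladder.

At each date a scale $k$ is drawn from $\nu$ and announced. With probability
$1/k$, a fresh copy of ladder $k$ is drawn, and this fact is announced.
Otherwise the players see a public binary signal that matches the state with
odds $e^{B_k}$ to $1$. Either way, the signal profile moves the log odds by at
most $B_k$.

Let $t_k$ be the first date of scale $k$. Then
$\bP(t_k>k^2/\nu_k)\le k^{-2}$, and a higher scale appears before $t_k$ with
probability at most $\sum_{j>k}\nu_j/\nu_k$. Both bounds are summable. So
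almost surely, for all large $k$, we have $t_k\le k^2/\nu_k\le m_k$ and all
scales before $t_k$ are below $k$.

Let $\delta<(nc-1)/(n-1)$, which says that $p=(c-\delta)/(1-\delta)>1/n$. By
\eqref{eq:ir}, a player invests only if he assigns probability at least $p$ to
the event that $\theta=H$ and all others invest. Consider the public event that
$t=t_k\le m_k$, that all earlier scales are below $k$, and that a ladder is
drawn at $t$. On it Lemma~\ref{lem:contagion} applies with
$\bar\lambda=e^{m_kB_{k-1}}$, provided that $p>\max\{\beta(r_k),2/k\}$, which
holds for large $k$. The events that a ladder is drawn at $t_k$ are
independent, with probabilities $1/k$. So in each state there are almost surely
infinitely many dates at which nobody invests.

It remains to prove common learning. Let $k$ be the highest scale through date
$t$, and let $N$ be the number of times it has appeared. Almost surely
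$k\to\infty$, and $t<t_{k+1}\le m_k$ for all large $t$. Given the state and the
scales, each of these $N$ dates carries a correct binary signal with
probability at least $1-2/k$. By Markov's inequality, at least $3N/4$ of them
do so with probability at least $1-8/k$. In that case, if $t\le m_k$, every
signal history consistent with the public signals gives the true state log odds
of at least
\[
\tfrac34NB_k-\tfrac14NB_k-m_kB_{k-1}\ge B_k/4 .
\]
Hence, for each $q<1$, with $\bP_\theta$-probability tending to one the public
signals guarantee that every player assigns probability at least $q$ to
$\theta$, whatever actions he has seen. This guarantee is itself a public
event.
\end{proof}

Theorems~\ref{thm:low} and~\ref{thm:high}(b) together answer the question of
\citet{bcht} at every cost but one.

\begin{corollary}
Allow public randomization, and fix any $\delta\in(0,1)$ and $c\ne1/n$. An
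action efficient equilibrium exists for every information structure under which
the players always commonly learn the state if and only if $c<1/n$. The same is
true with common learning, or individual learning, as the hypothesis.
\end{corollary}

\section{Discussion}\label{sec:discussion}

\subsection{Common Learning and Observed Actions}

Common learning is neither necessary nor sufficient for efficiency. It is not
necessary because Theorem~\ref{thm:low} covers the countable example of
\citet{cems}, in which it fails.

In Theorem~\ref{thm:high}(a), the damage is done by the observation of actions.
A player with a low ladder signal attributes it to the harmless event $R=t$.
Once player $n$ has invested, that explanation is ruled out, and the same
signal becomes strong evidence for $L$. If actions were hidden, the players
could play the largest equilibrium of the one-shot game at each date. Taking
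$q>c$ in Step 3 shows that this would be action efficient.

The bound of one period cannot be improved. Under common learning the players
can always play that one-shot equilibrium at a single late date, and $N$ at all
others.

\subsection{Public Randomization}

The lotteries make the choice among plans convex, so that a fixed point exists.
Public randomization plays a similar role in \citet{hrr}. We use it only after
an investment phase has ended, and only for the last sentence of
Theorem~\ref{thm:low}. We do not know whether that sentence holds without it.

\section{Conclusion}\label{sec:conclusion}

Over all signal processes, whether learning leads to lasting coordination is
decided by the cost of investing. Below $1/n$, individual learning suffices.
Above it, common learning and patience together do not. Finite i.i.d.\ signals
that are never conclusive escape the threshold, however they are correlated
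across players.

Besides the need for public randomization, we leave three questions open. The
first is the boundary case $c=1/n$. The second is whether sufficiently patient
players can coordinate under every i.i.d.\ structure with individual learning,
since Theorem~\ref{thm:countable} requires impatience. The third is whether
payoff efficiency can fail when the players \emph{always} commonly learn the
state, which Theorem~\ref{thm:high}(a) does not cover.

\appendix
\section{Appendix}

\subsection{Plans}

\begin{proof}[Proof of Lemma~\ref{lem:low}]
Fix $T>s$ and weight vectors $w^-\le w^+$ in $\cW_s$, and let
$W=\{w:w^-\le w\le w^+\}$. We first build a plan for $W$.

Let $A_i=\{\bP(H\mid\cF_{iT})\ge1/2\}$. Begin with $\tau_i=\infty$ on $A_i$ and
$\tau_i=T$ off $A_i$. For each $t=T,T+1,\dots$ in turn, run an infinite
sequence of rounds that cycles through the players. In a round for player $i$
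at date $t$, we \emph{drop} $i$, by setting $\tau_i=t$, on every atom of
$\cF_{it}$ on which currently $\tau_i=\infty$ and
\begin{equation}\label{eq:drop}
\bE\bigl[w^-_{-i}\one\{H,\text{ currently }\tau_j=\infty\ \forall j\ne i\}
\mid\cF_{it}\bigr]<q\,\bE[w^+_{-i}\mid\cF_{it}].
\end{equation}
The resulting $\tau_i$ are stopping times. During the rounds of date $t$, the
events that currently $\tau_j=\infty$ decrease to the final events
$\{\tau_j>t\}$. On $\{\tau_i>t\}$, inequality \eqref{eq:drop} fails in all of
$i$'s rounds at that date. Dominated convergence now gives \eqref{eq:evident}
for every $w\in W$.

Let $D=\{\min_j\tau_j<\infty\}$ and $S=\bigcup_iA_i^c$. Multiply
\eqref{eq:drop} by $w_i^-$, and integrate over the event $A$ on which $i$ is
dropped in a given round. This gives
\[
\bE\bigl[\bar w^-\one\{H\cap A,\text{ currently }\tau_j=\infty\ \forall j\}\bigr]
\le q\,\bE[\bar w^+\one_A],
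\]
where ``currently'' refers to the start of the round. Now sum over all rounds.
The rounds are well ordered, so every outcome in $D\setminus S$ has a first
drop, at which all the stopping times were still infinite. At any outcome,
player $i$ is dropped at most once, and only if the outcome lies in
$A_i\cap D$. Therefore
\[
\bE[\bar w^-\one_{(H\cap D)\setminus S}]
\le q\sum_i\bE[\bar w^+\one_{A_i\cap D}]
\le nq\,\bE[\bar w^+\one_{H\cap D}]+\sum_i\bP(L\cap A_i).
\]
The left side is at least
$\bE[\bar w^+\one_{H\cap D}]-\bE[\bar w^+-\bar w^-]-\sum_i\bP(H\setminus A_i)$.
Since $e_{iT}=\bP(H\setminus A_i)+\bP(L\cap A_i)$, the error of the plan is at
most
\begin{equation}\label{eq:error}
\bE[\bar w^+\one_{H\cap D}]\le
\frac{\bE[\bar w^+-\bar w^-]+\sum_ie_{iT}}{1-nq}.
\end{equation}

For $s=0$, take $w^-=w^+=1$. For $s\ge1$, fix an integer $m$. For each $i$
choose a finite set $Y_i$ of signal histories of length $s$ that has
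probability at least $1-1/m$. Consider the boxes $W$ in which
$[w_i^-,w_i^+]$ is of the form $[k/m,(k+1)/m]$ at each point of $Y_i$, and
equals $[0,1]$ elsewhere. There are finitely many such boxes, they are closed,
and they cover $\cW_s$. Each satisfies
$\bE[\bar w^+-\bar w^-]\le\sum_i\bE[w_i^+-w_i^-]\le2n/m$. Taking $m$ and $T$
large in \eqref{eq:error} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:finite}]
Let $X$ be the common support, and let $V$ be the space of mean-zero functions
in $L^2(X,f_H)$. For a nonempty set $S$ of players, let $V_S\subseteq V$
consist of the functions that, for each $j\in S$, can be written on $X$ as a
function of $x_j$ alone. Let $\Pi_S$ be the orthogonal projection onto $V_S$.
Write $V_i$ and $\Pi_i$ when $S=\{i\}$, so that $\Pi_i$ is conditional
expectation given $x_i$.

For $x\in X$, let $\phi(x)=\one_{\{x\}}/f_H(x)-1\in V$, so that
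$\langle\phi(x),g\rangle=g(x)$ for $g\in V$. Put
\[
u_m=\frac1m\sum_{k=1}^m\phi(x_{s+k}).
\]
Then $\langle u_m,g\rangle$ is the sample mean of $g$ over dates
$s+1,\dots,s+m$. In particular, every member of $S$ knows $\Pi_Su_m$ at date
$s+m$. Under $f_H$, the conditional mean of $\phi(x)$ given $x_i$ is
$\Pi_i\phi(x)$, as one sees by pairing with any $g\in V$. Given $H$ and
$\cF_{it}$, the terms of $u_m$ are independent and bounded. So by Hoeffding's
inequality, for each $\xi>0$ there are $C_1,\kappa>0$, independent of $s$, such
that for $s+m\le t$,
\begin{equation}\label{eq:hoeffding}
\bP_H(\|u_m-\Pi_iu_m\|\ge\xi\mid\cF_{it})\le C_1e^{-\kappa m},
\qquad \bP_H(\|u_m\|\ge\xi)\le C_1e^{-\kappa m}.
\end{equation}

Let $i\notin S$. We have $V_S\cap V_i=V_{S\cup\{i\}}$, so $\Pi_S$ strictly
shortens every nonzero $v\in V_i$ that is orthogonal to $V_{S\cup\{i\}}$. By
compactness there is $\alpha\in[0,1)$ such that
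$\|\Pi_Sv\|^2\le\alpha\|v\|^2$ for all such $i$, $S$ and $v$. The vector
$\Pi_Sv$ is again orthogonal to $V_{S\cup\{i\}}$. Applying this to
$v=\Pi_iu-\Pi_{S\cup\{i\}}u$ gives, for every $u\in V$,
\begin{equation}\label{eq:contract}
\|\Pi_S\Pi_iu\|^2\le(1-\alpha)\|\Pi_{S\cup\{i\}}u\|^2+\alpha\|\Pi_iu\|^2 .
\end{equation}
For a small $d>0$, define
\[
d_k=d\Bigl(1-\Bigl(\frac{1-\alpha}{2}\Bigr)^{n+1-k}\Bigr),\qquad k=1,\dots,n.
\]
Then $d/2\le d_k<d$, and $(1-\alpha)d_{k+1}+\alpha d_1<d_k$ for $k<n$. Let
$\tau_i$ be the first date $t\ge T$ at which
$\|\Pi_Su_{t-s}\|^2>d_{|S|}$ for some $S\ni i$, and let $W=\cW_s$. By the
second bound in \eqref{eq:hoeffding}, the error is at most $Ce^{-\kappa(T-s)}$
for suitable $C$ and $\kappa$.

Suppose that $\tau_i>t$, and let $T-s\le m\le t-s$. Then
$\|\Pi_Su_m\|^2\le d_{|S|}$ for every $S\ni i$. For $S\not\ni i$,
\eqref{eq:contract} gives $\|\Pi_S\Pi_iu_m\|\le\sqrt{d_{|S|}}-\xi$, for a
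constant $\xi>0$. So another player can stop at date $s+m$ only if
$\|u_m-\Pi_iu_m\|\ge\xi$. Summing the first bound in \eqref{eq:hoeffding} over
$m$, and adjusting the constants,
\begin{equation}\label{eq:others}
\bP_H(\tau_j>t\ \forall j\ne i\mid\cF_{it})\ge1-Ce^{-\kappa(T-s)}
\quad\text{on }\{\tau_i>t\}.
\end{equation}
Player $i$'s one-period log likelihood ratio has positive mean under $f_H$, and
its centered version lies in $V_i$. So if $d$ is small enough, then on
$\{\tau_i>t\}$ his signals after date $s$ have likelihood ratio at least
$e^{\kappa'(t-s)}$ in favor of $H$, for a constant $\kappa'>0$.

Finally, let $K\ge1$ bound both $(1-p_0)/p_0$ and $f_L/f_H$ on $X$. Whatever
$w$ is, the prior, player $i$'s first $s$ signals and the weight $w_{-i}$
together favor $L$ by a factor of at most $K^{s+1}$. Given the state, the
signals after date $s$ are independent of those up to $s$, and the stopping
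times depend only on the former. Combining this with \eqref{eq:others}, on
$\{\tau_i>t\}$ and for large $T$ we have
\[
\bE\bigl[w_{-i}\one\{H,\ \tau_j>t\ \forall j\ne i\}\mid\cF_{it}\bigr]
\ge\frac{1-Ce^{-\kappa(T-s)}}{1+K^{s+1}e^{-\kappa'(T-s)}}\;
\bE[w_{-i}\mid\cF_{it}].
\]
The fraction exceeds $q$ once $T$ is large.
\end{proof}

\subsection{Existence of Equilibrium}

\begin{proof}[Proof of Proposition~\ref{prop:fixed}]
We consider only signal histories of positive probability. Call an information
set of player $i$ \emph{free} if it occurs at a date $t\ge\tau_i$ of an
investment phase. At all other information sets, the definition of a cool-off
strategy \emph{prescribes} an action.

\paragraph{Step 1: a fixed point with trembles.}
Fix $\zeta\in(0,1/2)$. Consider pairs $(\sigma,\mu)$ in which $\sigma$ takes
each prescribed action with probability $1-\zeta$, $\sigma$ invests with a
probability in $[\zeta,1-\zeta]$ at each free information set, and $\mu(h)$ is
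a lottery over the menu at $h$. There are countably many information sets and
stop histories, so these pairs form a compact convex subset of a countable
product of real lines.

The profile $\sigma$ determines beliefs at every information set by Bayes'
rule, and these do not involve $\mu$. By dominated convergence, the payoff from
each action there, with play following $(\sigma,\mu)$ afterwards, is continuous
in $(\sigma,\mu)$. Map $(\sigma,\mu)$ to the set of pairs $(\sigma',\mu')$ such
that $\sigma'$ maximizes this payoff at every free information set, and
$\mu'(h)$ is supported on plans whose set $W$ contains $w^\sigma(h)$. The sets
$W$ are closed and cover $\cW_{|h|}$, so this correspondence has nonempty
convex values and a closed graph. By the Kakutani--Fan--Glicksberg theorem it
has a fixed point $(\sigma^\zeta,\mu^\zeta)$.

Let $\zeta\to0$ along a sequence for which
$(\sigma^\zeta,\mu^\zeta)\to(\sigma,\mu)$, and discard the lottery outcomes
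that have probability zero under $\mu$. Call an information set of player $i$
\emph{relevant} if it has positive probability under $\sigma_{-i}$, $\mu$ and
some strategy of $i$. At such a set, the beliefs under $\sigma^\zeta$ converge
in total variation to those given by Bayes' rule. If the information structure
is finite, pass to a subsequence along which beliefs converge at every
information set, and call all of them relevant. The limit beliefs are then
consistent. In both cases, by continuity, there is no profitable one-shot
deviation from $\sigma$ at a free relevant information set.

\paragraph{Step 2: the prescribed actions are optimal.}
Consider a relevant information set at date $t$, in the investment phase that
follows $h$, at which player $i$ is prescribed $I$. For small $\zeta$ the plan
in force has positive probability under $\mu^\zeta(h)$, and so
$w=w^{\sigma^\zeta}(h)$ lies in its set $W$. Under $\sigma^\zeta$, the others'
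play in the cool-off phase is uninformative. So $i$'s belief is
$\bP(\cdot\mid\cF_{it})$ reweighted by $w_{-i}v$, where $v\le1$ is the
probability, given the others' signals, that they invested at dates
$T(h),\dots,t-1$. If $\tau_j>t$ for all $j\ne i$, they invest at all of the
dates $T(h),\dots,t$ with probability at least $(1-\zeta)^{nt}$. By
\eqref{eq:evident}, player $i$ therefore assigns probability at least
$q(1-\zeta)^{nt}$ to the event that $\theta=H$ and all others invest at $t$. In
the limit this probability is at least $q$.

By Step 1 and the one-shot deviation principle, $\sigma_i$ is optimal among
cool-off strategies at every relevant information set. The cool-off strategy
that invests only where $I$ is prescribed has a nonnegative expected payoff in
every period. Hence all continuation values under $\sigma$ are nonnegative.

We now compare payoffs without the normalizing factor $1-\delta$. Where $I$ is
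prescribed, it yields at least $q-c$. Playing $N$ instead creates a stop
history $h'$ of length $t$, and then yields at most
$\delta^{T(h')-t}/(1-\delta)$, which is less than $q-c$ by \eqref{eq:long}.
Where $N$ is prescribed, it yields at least $0$. Playing $I$ instead yields
$-c$, followed by breakdown. So no one-shot deviation is profitable at any
relevant information set. Thus $(\sigma,\mu)$ is a Nash equilibrium, and it is
sequential in the finite case.

\paragraph{Step 3: the error bound.}
The sets $W$ are closed, so $\mu(h)$ is supported on plans whose set contains
$w=w^\sigma(h)$. Given the state and all signals, $h$ occurs with probability
at most $\bar w$. On path, the investment phase after $h$ can end only if
$\min_j\tau_j<\infty$ in the selected plan. The bound now follows from the
definition of the error.
\end{proof}

\end{document}
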